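\documentclass[english,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C[0,1]}
\newcommand{\M}{\mathcal M}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Classification of pseudo-physical measures]{Classification of pseudo-physical measures for typical continuous maps of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

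\begin{abstract}
We show that the ergodic theory of a typical $C^0$ map of the interval does not depend on the map. The natural extensions of any two typical maps are isomorphic, for all invariant measures at once, by a Borel map that induces an affine homeomorphism between the simplices of invariant measures and matches the pseudo-physical measures. The set of pseudo-physical measures has a Cantor set of connected components. Countably many of them are Poulsen simplices, whose dynamics we classify by two integers, and the others are points. Finally, every automorphism of a standard probability space is the natural extension of a pseudo-physical measure, and the ergodic measures of any given entropy in $[0,\infty]$ are dense among the pseudo-physical measures.
\end{abstract}
\maketitle

\section{Introduction}

Abdenur and Andersson showed that a $C^0$-generic map of a closed manifold has no physical measure \cite{AA}. The pseudo-physical measures of Catsigeras and Enrich \cite{CE} always exist, and serve as a substitute. Catsigeras and Troubetzkoy proved, on the interval \cite{CT1} and then on manifolds \cite{CT2}, that for a typical map they form the closure of the ergodic measures, and that this closure is nowhere dense among the invariant measures. They also found ergodic measures of entropy $\log m$, for integers $m\ge2$, and of infinite entropy \cite{CT1,CT3}. Tian identified the pseudo-physical measures of a typical map with the invariant measures carried by a single chain class \cite{Ti}. Approximation by ergodic measures of controlled entropy was obtained from shadowing in \cite{LO,OR}. For an arbitrary interval map, Blokh's spectral decomposition sorts the maximal limit sets into cycles, solenoidal sets and basic sets, and yields the generic properties of the measures on a basic set \cite{Bl}.

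These works give properties that typical maps share, but they do not say whether the invariant measures can tell two typical maps apart. On the Cantor set one conjugacy class is residual, both for homeomorphisms \cite{KR,AGW} and for continuous maps \cite{BD}. On the interval every conjugacy class is nowhere dense (Remark \ref{rem:top}). We prove that uniqueness holds nevertheless for the invariant measures, taken together with their weak$^*$ topology and their natural extensions.

\subsection{Definitions}
Let $\C$ be the space of continuous self-maps of $[0,1]$ with the uniform metric. A property is \emph{typical} if it holds on a dense $G_\delta$ subset. For $f\in\C$ we write $\M_f$, $\mathcal E_f$ and $\Per_f$ for the sets of invariant, ergodic and periodic Borel probability measures. Let $p\omega(x)$ be the set of weak$^*$ limit points of $\frac1n\sum_{j<n}\delta_{f^jx}$.

\begin{definition}[\cite{CE}]
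A measure $\mu$ is \emph{pseudo-physical} if, for every weak$^*$ neighborhood $\mathcal U$ of $\mu$, the set of $x$ with $p\omega(x)\cap\mathcal U\ne\emptyset$ has positive Lebesgue measure. These measures form a closed set $\O_f\subset\M_f$.
\end{definition}

A \emph{system} is a compact metric space $X$ with a continuous self-map, called $T$ unless it has another name. On $\Z/d$ the map is addition of $1$. A \emph{code} is a continuous equivariant map between systems. We write $\M(X)$ for the simplex of invariant measures, and
$$S(X)\defeq\{\ell\ge1: T^\ell\text{ has a fixed point}\}.$$
A Borel set is \emph{full} if it has measure one for every $\mu\in\M(X)$.

The \emph{natural extension} $\hat X$ is the shift on the space of orbits $(x_k)_{k\in\Z}$, with the metric $\frac13\sum_k2^{-|k|}\dist(x_k,y_k)$. A code $u$ induces a code $\hat u$ of natural extensions. The zeroth coordinate identifies the periodic points of $\hat X$ with those of $X$. It also identifies $\M(\hat X)$ with $\M(X)$, by an affine homeomorphism that preserves entropy.

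\begin{definition}
Let $X,Y$ be invertible systems. For a bounded Borel function $\varphi$ on $X$ put $\|\varphi\|\defeq\sup_{\mu\in\M(X)}\int|\varphi|\,d\mu$. A Borel map $\alpha:X\to Y$ is a \emph{mean code} if $\alpha T=T\alpha$ on a full set and if, for every continuous $\psi:Y\to\mathbb R$, the function $\psi\circ\alpha$ is a $\|\cdot\|$-limit of continuous functions. Mean codes that agree on a full set are identified. A \emph{mean conjugacy} is a mean code that has an inverse mean code.
\end{definition}

A mean conjugacy is an isomorphism on full sets, as studied by Hochman \cite{Ho}. It is also continuous on measures, so it gives an equivalence of assignments in the sense of Downarowicz \cite{Do}. The continuity is essential here, since pseudo-physicality depends on the weak$^*$ topology. Seminorms of this kind are familiar from uniform tracial completions; see \cite{EN}.

A \emph{type} is a pair $(d,n)$ of positive integers with $n$ odd. A system $X$ \emph{has type} $(d,n)$ if
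$$S(X)=\{dk:\ k\ge1,\ k\text{ is even or }k\ge n\}.$$
This set determines $d$ and $n$.

\subsection{Statement of results}
There is a dense $G_\delta$ subset of $\C$ such that the following hold for all $f$ and $g$ in it. The first statement is our main result.

\noindent$\bullet$ The natural extensions of $f$ and $g$ are mean conjugate (Theorem \ref{thm:main}).

\noindent$\bullet$ There is an affine homeomorphism $\M_f\to\M_g$ that carries $\O_f$ onto $\O_g$ and preserves the entropy of each measure and the isomorphism class of its natural extension (Corollary \ref{cor:main}).

\noindent$\bullet$ Each chain class of $f$ that is not a periodic orbit or an odometer has a type, and every type occurs. The type is a complete invariant for mean conjugacy of the natural extensions of these classes, and each type has an explicit model (Theorem \ref{thm:classes}).

\noindent$\bullet$ The connected components of $\O_f$ form a Cantor set. Those that are not points are Poulsen simplices; they form a sequence whose diameters tend to zero and whose union is dense (Theorem \ref{thm:components}).

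\noindent$\bullet$ Every automorphism of a standard probability space is the natural extension of a pseudo-physical measure. An aperiodic automorphism is so realized on a given infinite class of type $(d,n)$ if and only if it has $\Z/d$ as a factor, and then it is realized densely there (Theorem \ref{thm:universal}).

\noindent$\bullet$ For every $h\in[0,\infty]$, the ergodic measures of entropy exactly $h$ are dense in $\O_f$ (Corollary \ref{cor:entropy}).

We do not know whether the first two statements remain true without passing to natural extensions, or whether the restrictions of $f$ and $g$ to their chain recurrent sets are topologically conjugate.

\section{A technical lemma}

For Borel maps $\alpha,\beta:X\to Y$ put $D(\alpha,\beta)\defeq\|\dist(\alpha(\cdot),\beta(\cdot))\|$.

\begin{lemma}\label{lem:tech}
{\rm(a)} A mean code $\alpha:X\to Y$ induces a continuous affine map $\alpha_*:\M(X)\to\M(Y)$, and $D(\beta\alpha,\gamma\alpha)\le D(\beta,\gamma)$. Compositions of mean codes are mean codes.

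{\rm(b)} For each code $u$ and each $\e>0$ there is $\delta>0$ such that $D(\alpha,\beta)<\delta$ implies $D(u\alpha,u\beta)<\e$, whatever the domain of $\alpha$ and $\beta$.

{\rm(c)} If mean codes $\alpha_k$ satisfy $\sum_kD(\alpha_k,\alpha_{k+1})<\infty$, they converge to a mean code, both on a full set and for $D$.

{\rm(d)} A mean conjugacy $\alpha$ restricts to an equivariant Borel bijection between invariant full sets. Hence $\alpha_*$ is an affine homeomorphism, $(X,\mu)$ is isomorphic to $(Y,\alpha_*\mu)$ for every $\mu$, and $\alpha$ is a bijection on periodic points that preserves least periods.
\end{lemma}

\begin{proof}
(a) Equivariance makes $\alpha_*\mu$ invariant. So preimages of full sets are full, and $\|\varphi\circ\alpha\|\le\|\varphi\|$. This gives the inequality and the claim on compositions. For continuous $\psi$, the function $\mu\mapsto\int\psi\circ\alpha\,d\mu$ is a uniform limit of continuous functions.

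(b) By uniform continuity, $\dist(uy,uy')\le\e/2+c\,\dist(y,y')$ for some constant $c$.

(c) The series $\sum_k\dist(\alpha_kx,\alpha_{k+1}x)$ is integrable for every invariant measure. So the limit $\alpha$ exists and is equivariant on a full set, and $D(\alpha_k,\alpha)\to0$. For Lipschitz $\psi$ we get $\|\psi\alpha_k-\psi\alpha\|\to0$, and Lipschitz functions are uniformly dense.

(d) Let $\beta$ be the inverse. Take the points of $X$ along whose whole orbit $\alpha T=T\alpha$ and $\beta\alpha=\id$, and the analogous points of $Y$. The maps $\alpha$ and $\beta$ exchange these two full sets. A full set contains every periodic point.
\end{proof}

\section{Doubling sequences are classified by their periods}

For a finite strongly connected directed graph $G$ with at least one edge, let $X_G$ be the shift on its bi-infinite walks, written as sequences of vertices. By an \emph{SFT} we mean a system conjugate to such an $X_G$. Put $d=\gcd S(X_G)$; the SFT is \emph{mixing} if $d=1$. A \emph{phase} is a map from the vertices to $\Z/d$ that increases by $1$ along each edge, or the induced code $X_G\to\Z/d$. Phases exist and are unique up to a constant. Two vertices of equal phase are joined by walks of length $md$ for all large $m$ \cite[\S4.5]{LM}.

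A code is \emph{periodically onto} if, for every $\ell$, each fixed point of $T^\ell$ in its target is the image of a fixed point of $T^\ell$. Compositions and products of such codes are periodically onto.

\begin{definition}
A \emph{doubling sequence} consists of SFTs $X_1,X_2,\dots$ and periodically onto codes $X_{k+1}\to X_k\times\{0,1\}^\Z$. Their first coordinates are the \emph{bonding maps}, and the \emph{limit} of the sequence is the inverse limit under these maps.
\end{definition}

All the terms and the limit have the same set $S$. The simplest limit is $X_G\times K^\Z$, where $K\defeq\{0,1\}^\N$. The idea of gaining a binary coordinate at each level comes from the atom doubling cascades of \cite{CT1}.

\begin{theorem}\label{thm:doubling}
Let $X,X'$ be the limits of two doubling sequences. If $S(X)=S(X')$, there is a mean conjugacy $X\to X'$. It can be chosen to match the pullbacks of any two given phases of $X_1$ and $X_1'$.
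\end{theorem}

We use two classical results.

\smallskip
\noindent{\bf Krieger's marker lemma} \cite[Lemma 10.1.8]{LM}. \emph{For a subshift $X$ and $N\ge1$ there is a clopen set $F$ such that $F,TF,\dots,T^{N-1}F$ are disjoint and such that, if $T^ix\notin F$ for all $|i|<N$, then the word $x_{[-N,N]}$ has a period less than $N$.}

\smallskip
\noindent{\bf Boyle's extension lemma} \cite[Lemma 2.4]{Bo}. \emph{Let $Y$ be a mixing SFT and $X$ a subshift with $S(X)\subset S(Y)$. Every code from a subshift of $X$ to $Y$ extends to a code $X\to Y$.}
\smallskip

In particular, let $X,Y$ be mixing SFTs with $S(X)=S(Y)$, and let $Y\subset A^\Z$ be given by a graph with vertex set $A$. Then there is a code
\begin{equation}\label{eq:rho}
\rho:X\times A^\Z\to Y\quad\text{with}\quad\rho(x,y)=y\ \text{ for all }x\in X,\ y\in Y.
\end{equation}
It is periodically onto. It is a sliding block code, of radius $r$ say, and finite walks extend to bi-infinite ones. Thus $\rho(x,a)_0=a_0$ whenever $a_{[-r,r]}$ is a walk.

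\begin{lemma}\label{lem:key}
Let $\alpha:Y\to X$ be a periodically onto code between mixing SFTs, and let $\e>0$. There are a finite set $A$ and a periodically onto code $\beta:X\times A^\Z\to Y$ with $D(\alpha\beta,\mathrm{pr}_X)<\e$.
\end{lemma}

\begin{proof}
After recoding, $X$ and $Y\subset A^\Z$ are given by graphs and $\alpha$ is induced by a map of vertices. Periodic points are dense in $X$, so $\alpha$ is onto and every finite walk lifts. Also $S(X)=S(Y)$; fix $\rho$ and $r$ as in \eqref{eq:rho}. A \emph{break} of $a\in A^\Z$ is an index $i$ for which $a_ia_{i+1}$ is not an edge. Fix a large $N$, and take $F\subset X$ from the marker lemma.

\smallskip
\noindent{\bf First step: a lift with few breaks.} We construct a code $s:X\to A^\Z$ with $\alpha(s(x)_i)=x_i$ for all $i$. Call $j$ a marker of $x$ if $T^jx\in F$. Assign each index at distance less than $N$ from a marker to the nearest marker, choosing the left one in case of a tie. The indices assigned to one marker form an interval of length less than $2N$. On it, let $s(x)$ be a lift of the corresponding word of $x$, chosen once and for all for each word.

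If $i$ is not assigned, then $x$ agrees on $[i-N,i+N]$ with a point $z\in X$ of period less than $N$. Sequences of periods $p$ and $q$ that agree at $p+q$ consecutive places are equal. Hence $z$ is unique, and is the same for consecutive unassigned indices. Since $\alpha$ is periodically onto, we can fix an equivariant choice of preimages $z\mapsto\tilde z$ on the periodic points. Put $s(x)_i\defeq\tilde z_i$.

These rules are local, so $s$ is a code. Breaks occur only at the ends of the assigned intervals, so they have upper density at most $2/N$.

\smallskip
\noindent{\bf Second step: inserting a copy of $Y$.} For $(x,a)\in X\times A^\Z$, call $i$ \emph{valid} if $a_{[i,i+N]}$ is a walk that lifts $x_{[i,i+N]}$. Put $b(x,a)_i\defeq a_i$ if $i$ is valid, and $b(x,a)_i\defeq s(x)_i$ otherwise. Then $b$ is a code, $\alpha(b(x,a)_i)=x_i$ for all $i$, and $b(\alpha y,y)=y$ for $y\in Y$.

Suppose that $i$ is valid and $i+1$ is not. The failure involves only the places $i+N$ and $i+N+1$, so none of $i+1,\dots,i+N$ is valid. Changes of validity therefore have upper density at most $2/N$. A break of $b(x,a)$ is either such a change or a break of $s(x)$, so these breaks have upper density at most $4/N$.

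Define $\beta(x,a)\defeq\rho(x,b(x,a))$. It is periodically onto because $\beta(\alpha y,y)=y$. We have $(\alpha\beta(x,a))_0=x_0$ unless $b(x,a)$ has a break in $[-r,r-1]$. By the ergodic theorem this event has measure at most $8r/N$ for every invariant measure. Since $r$ does not depend on $N$, we get $D(\alpha\beta,\mathrm{pr}_X)<\e$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Suppose first that $\gcd S(X)=1$. We use an approximate intertwining, as in Elliott's work on $C^*$-algebras \cite{El}. Note that for every $k$ and every finite $A$, some later term $X_m$ has a periodically onto code to $X_k\times A^\Z$ whose first coordinate is the bonding map. Indeed, compose the given codes until $2^{m-k}\ge\#A$, and map $\{0,1\}^{m-k}$ onto $A$.

We choose subsequences $Y_1,Y_3,\dots$ of $(X_k)$ and $Y_2,Y_4,\dots$ of $(X'_k)$, with bonding maps $\pi_k:Y_{k+2}\to Y_k$, and periodically onto codes $\gamma_k:Y_{k+1}\to Y_k$. Take $Y_1=X_1$; then \eqref{eq:rho} and the preceding observation provide $Y_2$ and $\gamma_1$. Suppose that $\gamma_k$ has been chosen. Let $U_k$ be the finite set of compositions of maps $\gamma_i$ and $\pi_i$ that have domain $Y_k$, including the identity. Apply Lemma \ref{lem:key} to $\gamma_k$, and precompose the resulting $\beta$ with a code $Y_{k+2}\to Y_k\times A^\Z$ as above. This defines $\gamma_{k+1}$. By Lemma \ref{lem:tech}(b) we can arrange that
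\begin{equation}\label{eq:inter}
D(u\gamma_k\gamma_{k+1},u\pi_k)<2^{-k}\qquad\text{for all }u\in U_k.
\end{equation}

Let $q_k$ be the projection to $Y_k$, from $X$ if $k$ is odd and from $X'$ if $k$ is even. For $u\in U_k$, comparison with $u\gamma_k\gamma_{k+1}\gamma_{k+2}q_{k+3}$ gives
$$D(u\gamma_kq_{k+1},\,u\pi_k\gamma_{k+2}q_{k+3})\le2^{-k-1}+2^{-k}.$$
By Lemma \ref{lem:tech}(c), the limits
$$h_k\defeq\lim_{i\to\infty}\pi_k\pi_{k+2}\cdots\pi_{k+2i-2}\,\gamma_{k+2i}\,q_{k+2i+1}$$
are mean codes. They satisfy $h_k=\pi_kh_{k+2}$ and
\begin{equation}\label{eq:hk}
D(uh_k,u\gamma_kq_{k+1})\le2^{1-k}\qquad\text{for all }u\in U_k.
\end{equation}
So there are maps $H:X\to X'$ and $H':X'\to X$ with $q_kH=h_k$ for even $k$ and $q_kH'=h_k$ for odd $k$. They are mean codes, because the continuous functions that factor through some $q_k$ are uniformly dense.

Let $j<k$ be odd and $u=\pi_j\pi_{j+2}\cdots\pi_{k-2}$. By \eqref{eq:hk} and \eqref{eq:inter}, consecutive terms of the list
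$$q_jH'H=uh_kH,\quad u\gamma_kq_{k+1}H=u\gamma_kh_{k+1},\quad u\gamma_k\gamma_{k+1}q_{k+2},\quad u\pi_kq_{k+2}=q_j$$
are at distance at most $2^{1-k}$. Letting $k\to\infty$ gives $H'H=\id$. In the same way $HH'=\id$.

Now let $d=\gcd S(X)$ be arbitrary. The given phase of $X_1$ pulls back to a phase of each $X_k$, and its zero set $X_k^0$ is a mixing SFT under $T^d$. Keeping every $d$-th binary digit makes $(X_k^0)$ a doubling sequence, whose limit $X^0$ satisfies $S(X^0)=S(X)/d$. Do the same for $X'$, and take a mean conjugacy $H^0:X^0\to X'^0$. Put $H(T^jx)\defeq T^jH^0(x)$ for $x\in X^0$ and $0\le j<d$. The sets $T^jX^0$ form a clopen partition, and normalized restriction identifies $\M(X)$ with $\M(X^0)$. Hence $H$ is a mean conjugacy, and it matches the phases.
\end{proof}

\section{Typical maps have arbitrarily fine grids}

A \emph{pattern} is a self-map $\phi$ of a finite set of consecutive integers. Let $\Phi$ be its piecewise affine extension. The \emph{graph} of the pattern has the intervals $[i-1,i]$ as vertices, with an edge $v\to w$ when $\Phi(v)\supset w$. There is a walk of length $k$ from $v$ to $w$ exactly when $\Phi^k(v)$ meets the interior of $w$, and then $\Phi^k(v)\supset w$. A \emph{component} is a strongly connected component $G$ with at least one edge. Its type is that of $X_G$.

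The next lemma adapts the standard argument for odd periods in Sharkovskii's theorem, and its examples are \v{S}tefan's cycles \cite{St}.

\begin{lemma}\label{lem:types}
Every component has a type. For every odd $n$, some pattern has a strongly connected graph $\Gamma_n$ of type $(1,n)$.
\end{lemma}

\begin{proof}
Let $d=\gcd S(X_G)$, and let $G_0$ be the set of vertices of phase zero, in their order on the line. A \emph{segment} is a set of consecutive elements of $G_0$. For $U\subset G_0$, let $R(U)\subset G_0$ be the set of ends of the walks of length $d$ in $G$ that start in $U$.

We claim that $R(U)$ is a segment if $U$ is. Let $w\in G_0$ lie between two elements of $R(U)$. By the intermediate value theorem there is a walk of length $d$ to $w$ from some vertex $v$ of the pattern that lies in the convex hull of $U$. For large $m$ the interval $\Phi^{md}(w)$ contains every element of $G_0$, hence it contains $v$. So the walk lies in $G$, and $v\in G_0$. Thus $v\in U$, as claimed.

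Put $S'\defeq S(X_G)/d=\{k:v\in R^k(v)\text{ for some }v\in G_0\}$, and let $k\notin S'$. Each segment $R^k(v)$ lies strictly to the right or strictly to the left of $v$; we say that $v$ moves right or left. The least element moves right and the greatest moves left. If $v<w$ are consecutive, then $R^k(\{v,w\})$ is a segment, so it is impossible that $v$ moves left and $w$ moves right. Hence there is a consecutive pair $v_k<w_k$ such that exactly the elements $\le v_k$ move right. The segment property also gives $w_k\in R^k(v_k)$ and $v_k\in R^k(w_k)$.

If $1\in S'$, the type is $(d,1)$. Suppose that $1\notin S'$. The pair $v_1,w_1$ shows that $S'$ contains all even numbers, and that $v_k=v_1$ for every odd $k\notin S'$. Let $n$ be the least odd element of $S'$, and take $u_0,\dots,u_n=u_0$ with $u_{i+1}\in R(u_i)$. Let $a$ be the greatest $u_i\le v_1$, let $b$ be the least $u_i\ge w_1$, and let $I$ be the segment from $a$ to $b$. Then $R(I)\supset I$, so $R^j(I)$ contains all the $u_i$ when $j\ge n-1$. As $n$ is odd, two successive $u_i$ lie on the same side, say both are $\le a$. The segment $L$ from $\min u_i$ to $a$ then satisfies $R(L)\supset I$. So $\min L\in R^k(L)$ for all $k\ge n$. This is impossible for an odd $k\notin S'$, since all of $L$ would move right. Thus the type is $(d,n)$.

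For $\Gamma_1$ take the identity on $\{0,1\}$. For $n=2m+1\ge3$ take the pattern on $\{-m,\dots,m+1\}$ that fixes $0$ and has the cycle
$$1\mapsto-1\mapsto2\mapsto-2\mapsto\cdots\mapsto m\mapsto-m\mapsto m+1\mapsto1.$$
Write $r_j=[j-1,j]$ and $l_j=[-j,1-j]$. The edges are $r_j\to l_j\to r_{j+1}$ and $r_{m+1}\to l_j$ for $1\le j\le m$, together with $l_1\to r_1$ and $r_{m+1}\to r_1$. Only the last edge stays on one side of $0$, so every closed walk of odd length uses it. The shortest such walk has length $2m+1$, and there is a closed walk of length $2$.
\end{proof}

Let $\Gamma_{d,n}$ be the graph with vertices $(j,v)$, where $0\le j<d$ and $v\in\Gamma_n$. Its edges are $(j,v)\to(j+1,v)$ for $j<d-1$, and $(d-1,v)\to(0,w)$ for each edge $v\to w$ of $\Gamma_n$. It has type $(d,n)$. Our \emph{models} are the systems
$$\Sigma_{d,n}\defeq X_{\Gamma_{d,n}}\times K^\Z.$$
In particular $\Sigma_{1,1}=K^\Z$.

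\begin{definition}\label{def:grid}
A \emph{grid} for $f\in\C$, with pattern $\phi$ on $\{0,\dots,m\}$, is a subdivision of $[0,1]$ into consecutive nondegenerate closed intervals $P_0,J_1,P_1,\dots,J_m,P_m$ with the following properties. Interiors are taken in $[0,1]$.

\noindent(i) $f(P_i)\subset\inte P_{\phi(i)}$.

\noindent(ii) $f(J_i)$ lies in the interior of the convex hull of $P_{\phi(i-1)}\cup P_{\phi(i)}$.

\noindent(iii) There are marked points $t_1<\dots<t_6$ in $\inte J_i$ such that $f(t_j)$ lies in $\inte P_{\phi(i-1)}$ for odd $j$ and in $\inte P_{\phi(i)}$ for even $j$.

We put $J_i^0\defeq[t_1,t_3]$ and $J_i^1\defeq[t_4,t_6]$. The $P_i$ are \emph{plateaus}, the $J_i$ are \emph{links}, and both are \emph{cells}. The \emph{mesh} is the greatest length of a cell. A cycle of $\phi$ gives a \emph{cycle of plateaus}.
\end{definition}

We identify $J_i$ with the vertex $[i-1,i]$. Then $f(J)\supset J'$ if $J\to J'$, and $f(J)\cap J'=\emptyset$ otherwise. A grid for $f$ is also a grid for all nearby maps. The plateaus play the role of the shrinking intervals of \cite{CT1}, and the perturbation below is a variant of the one used there.

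\begin{theorem}\label{thm:good}
A typical $f\in\C$ has the following properties.

\noindent{\rm(G1)} It has grids of arbitrarily small mesh.

\noindent{\rm(G2)} If $(d,n)$ is a type and $V$ is a neighborhood of a periodic orbit whose period divides $d$, then some grid has a component of type $(d,n)$ and a cycle of plateaus, all of whose cells lie in $V$.
\end{theorem}

We call a map with these two properties \emph{good}.

\begin{proof}
Given $f$ and $\e>0$, take $\delta<\e$ such that $|x-y|<\delta$ implies $|f(x)-f(y)|<\e$. Choose $0=c_0<\dots<c_m=1$ with gaps less than $\delta$, and any pattern $\phi$ with $|c_{\phi(i)}-f(c_i)|<2\e$. Let the $P_i$ be small disjoint closed neighborhoods of the $c_i$. Let $g$ equal $c_{\phi(i)}$ on $P_i$, and let it oscillate on $J_i$ between the values $c_{\phi(i-1)}$ and $c_{\phi(i)}$ so that (iii) holds. Then $g$ is within $3\e$ of $f$ and has a grid of mesh less than $\e$. Having a grid of mesh less than $1/q$ is therefore an open and dense condition, and (G1) is typical.

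For (G2) it is enough to treat finite unions $V$ of relatively open intervals with rational endpoints. Let $\mathcal A(V,d,n)$ be the open set of maps that have a grid as in (G2). Suppose that $f^d(x)=x$ and that the orbit of $x$ lies in $V$. We show that $f$ is in the closure of $\mathcal A(V,d,n)$.

Choose disjoint closed intervals $I_0,\dots,I_{d-1}\subset V\cap(0,1)$, with $I_j$ inside the $\delta/4$-neighborhood of $f^j(x)$. Choose the points $c_i$ so that those in $I_j$ are interior to it and form an ordered copy of the domain of the pattern of $\Gamma_n$. Let $\phi$ carry the $j$-th copy increasingly onto the next for $j<d-1$, and carry the last copy to the first according to that pattern. This respects the bound $|c_{\phi(i)}-f(c_i)|<2\e$. The resulting grid has $\Gamma_{d,n}$ as a component. The plateaus in $\bigcup I_j$ are mapped into one another, so they include a cycle. Thus $g\in\mathcal A(V,d,n)$.

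It follows that (G2) holds off the union of the boundaries of the sets $\mathcal A(V,d,n)$. These are countably many closed nowhere dense sets.
\end{proof}

\begin{remark}\label{rem:top}
Every topological conjugacy class in $\C$ is nowhere dense. Indeed, on one class the array of the signs of $g^j(0)-g^i(0)$ takes at most two values, according to the orientation of the conjugacy. The construction above gives a dense set of maps with $g^j(0)=g^i(0)\in(0,1)$ for some $i<j$. Take $j$ minimal. A small change near $g^{j-1}(0)$ produces either strict inequality, and each of them is an open condition. So the set of maps with any given array is nowhere dense.
\end{remark}

\section{The chain classes of a typical map}

In this section $f$ is good. A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_k$, $k\ge1$, with $|f(x_i)-x_{i+1}|<\delta$. Write $x\sim y$ if for every $\delta$ there are $\delta$-chains from $x$ to $y$ and back. This is a closed equivalence relation on the compact chain recurrent set $Z\defeq\{x:x\sim x\}$, and its classes are the \emph{chain classes}. Each class $C$ satisfies $f(C)=C$, the system $f|_C$ is chain transitive, and each $\omega$-limit set lies in one class \cite{Ak}. In particular $Z$ is full, and each ergodic measure is carried by one class.

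A \emph{block} is a clopen subset of $Z$ that is a union of classes. If $G$ is a component or a cycle of plateaus of a grid, let $|G|$ be the union of its cells. We call $W_G\defeq Z\cap|G|$ a \emph{grid block}.

\begin{lemma}\label{lem:blocks}
{\rm(a)} The grid blocks of a grid partition $Z$ into blocks, and each point of $Z$ is interior to its cell.

{\rm(b)} Let $U$ be a neighborhood of a class $C$, and let $W$ be a block. For every grid of sufficiently small mesh, the grid block containing $C$ lies in $U$, and $W$ is a union of grid blocks.
\end{lemma}

\begin{proof}
(a) For small $\delta$, conditions (i) and (ii) also hold for the $\delta$-neighborhoods of the images of the cells. A closed $\delta$-chain that meets a plateau thus lies in the interiors of a cycle of plateaus. Any other closed $\delta$-chain lies in the interiors of the links and follows a closed walk. Any two equivalent points lie on a common closed $\delta$-chain, and (a) follows.

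(b) Two points of a grid block are joined in both directions by $\eta$-chains, where $\eta\to0$ with the mesh: pick a point in each cell along a walk or along the cycle. Hence if $x_k\to x$ and $y_k\to y$, where $x_k,y_k$ share a grid block and the meshes tend to zero, then $x\sim y$. Both statements follow by compactness.
\end{proof}

Fix a component $G$ of a grid. Call an interval $U$ \emph{large} if $f^k(U)$ contains a link of $G$ for some $k\ge0$. In that case each link of $G$ is contained in $f^k(U)$ for infinitely many $k$. In analogy with Blokh's definition \cite{Bl}, put
$$B_G\defeq\{x\in|G|:\text{ every interval neighborhood of $x$ is large}\}.$$
A \emph{basic set} is a set of this form, for some component of some grid. For $x\in W_G$, the \emph{itinerary} $\iota_G(x)$ is the sequence of the links that contain $x,f(x),\dots$. The map $\iota_G$ is a code to a one-sided shift.

\begin{lemma}\label{lem:basic}
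{\rm(a)} For each closed walk $E_0\to\dots\to E_\ell=E_0$ in $G$ and all $e_0,\dots,e_{\ell-1}\in\{0,1\}$, there is $b\in B_G$ with $f^\ell(b)=b$ and $f^j(b)\in E_j^{e_j}$ for $0\le j<\ell$.

{\rm(b)} $B_G$ is an infinite chain class contained in $W_G$, and $S(B_G)=S(X_G)$.

{\rm(c)} Every grid of sufficiently small mesh has a component $G'$ with $B_{G'}=B_G$, each link of which lies in a link of $G$.

{\rm(d)} The itinerary $\iota_G$ is locally constant on $W_G\setminus B_G$.
\end{lemma}

\begin{proof}
(a) Let $J\to J'$ be an edge and $L\subset J'$ a nondegenerate closed interval. By (iii), each of $J^0,J^1$ contains two disjoint closed intervals that $f$ maps onto $L$, endpoints to endpoints. One of them preserves the order of the endpoints and the other reverses it. Pull $E_0$ back along the walk. We obtain disjoint closed intervals $U=[u,v]$ and $U'$ in $E_0^{e_0}$, whose points visit the prescribed sets $E_j^{e_j}$, such that $F\defeq f^\ell$ maps both onto $E_0$, with $F(u)=\min E_0<u$ and $F(v)=\max E_0>v$.

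Suppose that $U'$ is to the right of $U$. Let $b$ be the greatest fixed point of $F$ in $U$. Then $F(x)>x$ on $(b,v]$, so the $F$-orbit of each $x\in(b,v]$ increases until it passes $v$. Thus some iterate of $[b,x]$ contains $[b,v]$, the next contains $U'$, and the next contains $E_0$. So $b\in B_G$. If $U'$ is to the left of $U$, use the least fixed point.

(b) If $x,y\in B_G$, every neighborhood of $x$ has a positive iterate containing $y$. So $B_G$ lies in one class $C$, and $C\subset W_G$. Let $y\in C$, and let $U$ be an interval neighborhood of $y$. Take a second grid whose cells are shorter than every link of $G$ and whose cell at $y$ lies in $U$. Its plateaus are not large, since their iterates stay in plateaus. Any $b\in B_G$ is interior to one of its cells $E$, and $E$ is large. So $E$ is a link, and $C\subset W_{G'}$ for the component $G'$ containing $E$. The link of $G'$ at $y$ has an iterate containing $E$. Hence $U$ is large, and $B_G=C$. By (a), $B_G$ is infinite and $S(X_G)\subset S(B_G)$. Itineraries give the reverse inclusion.

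(c) Take $G'$ and $E$ as in (b). The compact set $B_G$ lies in the interior of $|G|$, so for small mesh every cell that meets $B_G$ lies in a link of $G$. This applies to $E$, so intervals that are large for $G$ are large for $G'$. Thus $B_G\subset B_{G'}$, and the two are equal because both are classes. By (a), every link of $G'$ meets $B_{G'}$.

(d) We first show that if $U$ is a subinterval of a link $J_i$ of $G$ that contains an endpoint of $J_i$ and is not large, then all points of $U\cap W_G$ have the same itinerary. The interval $f(U)$ contains a point of $P_{\phi(i-1)}\cup P_{\phi(i)}$ that lies in no link. By (ii), all the links met by $f(U)$ are on one side of this point. If $f(U)$ met two links of $G$, it would contain the nearer one. So it meets at most one link $J'$ of $G$, and then $f(U)\cap J'$ contains an endpoint of $J'$ and is not large. The assertion follows by induction on time.

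Now let $U$ be any interval that is not large. Suppose that the itineraries of the points of $U\cap W_G$ are not all equal, and let $k$ be the first time at which two of them differ. Then $f^k(U)$ meets exactly two links of $G$, since with three it would contain the middle one. It contains an endpoint of each of them. By the previous paragraph, $U\cap W_G$ carries only two itineraries. So the continuous map $\iota_G$ takes at most two values near each point of $W_G\setminus B_G$, and is therefore locally constant there.
\end{proof}

By Lemmas \ref{lem:types} and \ref{lem:basic}(b), each basic set $B=B_G$ has a type $(d,n)$. Composing a phase of $G$ with the map that sends a point to its link gives a code $\theta:B\to\Z/d$, which we call a \emph{phase} of $B$.

\begin{lemma}\label{lem:phase}
Every code from a basic set $B$ to a finite system factors through $\theta$. In particular, the phases of $B$ do not depend on the choice of $G$.
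\end{lemma}

\begin{proof}
Let $u$ be such a code. Take $G'$ as in Lemma \ref{lem:basic}(c), so fine that $u$ has a constant value $u(J)$ on $B\cap J$ for each link $J$ of $G'$. Every edge $J\to J'$ of $G'$ lies on a closed walk, so $u(J')=Tu(J)$ by Lemma \ref{lem:basic}(a). The components $G$ and $G'$ have the same type, so $\theta$ induces a phase of $G'$. Two links of equal phase are the ends of walks of equal length from a common link, and therefore $u$ takes the same value on them.
\end{proof}

\begin{theorem}\label{thm:classes}
{\rm(a)} A chain class of a good map that is not a basic set is a periodic orbit or is conjugate to an odometer.

{\rm(b)} If $B$ is a basic set of type $(d,n)$, then $\hat B$ is mean conjugate to $\Sigma_{d,n}$. Two basic sets, of the same or of different good maps, have mean conjugate natural extensions if and only if they have the same type. The conjugacy can then be chosen to match any given phases.

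{\rm(c)} Every neighborhood of a periodic orbit whose period divides $d$ contains infinitely many basic sets of type $(d,n)$.
\end{theorem}

Part (a) is the form that Blokh's decomposition takes for good maps; the classification is part (b).

\begin{proof}
(a) Fix a grid, and a class $C$ that is none of the finitely many sets $B_G$ of this grid. Either $C$ lies in a cycle of plateaus, or $C\subset W_G\setminus B_G$ for some component $G$. In both cases, using Lemma \ref{lem:basic}(d) in the second, there is a code from $C$ onto a finite system whose fibers lie in cells. A finite chain transitive system is a cycle. Thus
\begin{equation}\label{eq:thin}
\text{$C$ has a code onto a cycle with fibers of diameter at most the mesh.}
\end{equation}
If $C$ is not basic, this holds for all grids. Finitely many such codes combine to one code onto a cycle, so $C$ is an inverse limit of cycles.

(b) By Lemma \ref{lem:basic}(c), choose components $G_1,G_2,\dots$ with $B_{G_k}=B$ and with meshes tending to zero, such that each link of $G_{k+1}$ lies in a link $J$ of $G_k$ and meets at most one of $J^0,J^1$. Send it to $(J,1)$ if it meets $J^1$, and to $(J,0)$ otherwise. Inclusion of links takes edges to edges, so this defines a code $X_{G_{k+1}}\to X_{G_k}\times\{0,1\}^\Z$. The code is periodically onto: take the $G_{k+1}$-itinerary of the point given by Lemma \ref{lem:basic}(a) for $G_k$. We have obtained a doubling sequence.

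Two-sided itineraries define a code from $\hat B$ to its limit. This code is injective because the meshes tend to zero. It is surjective because nested links, all of which meet $B$, shrink to points of $B$, and these points form an orbit by continuity. Now apply Theorem \ref{thm:doubling}. Conversely, the type is an invariant by Lemma \ref{lem:tech}(d).

(c) Apply (G2) to smaller and smaller neighborhoods. A basic set is infinite, so it does not lie in all of them.
\end{proof}

\section{Any two typical maps are mean conjugate}

We assemble the conjugacies of Theorem \ref{thm:classes} by a back-and-forth construction. At each stage, the chain recurrent set is projected onto finitely many basic sets and cycles.

\begin{definition}
Let $W$ be a block of a good map $f$. A \emph{projection} of $W$ is a code $r:W\to Y$ of one of the following two kinds.

\noindent{\bf Cyclic:} $Y=\Z/p$, and $f^p$ has a fixed point in $W$.

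\noindent{\bf Basic:} $Y\subset W$ is a basic set, $r$ is the identity on $Y$ and is locally constant on $W\setminus Y$, and every periodic point $b\in Y$ is a limit of periodic points $z\in W\setminus Y$ that have the same least period as $b$ and satisfy $r(z)=b$.

The \emph{width} of $r$ is the supremum of the diameters of its fibers.
\end{definition}

A projection of either kind has a right inverse that is a code. It also has the following property:

\smallskip
\noindent$(*)$ Each periodic orbit of $Y$ is the image of a periodic orbit of the same period, at whose points $r$ is locally constant.
\smallskip

\noindent A basic projection restricts to a basic projection of any smaller block that contains $Y$. By continuity, the width of the restriction tends to zero as this block shrinks to $Y$.

\begin{lemma}\label{lem:proj}
{\rm(a)} For each component $G$ of a grid there is a basic projection $W_G\to B_G$ that keeps each point in its link.

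{\rm(b)} For each $\e>0$, every block is a finite disjoint union of blocks that have projections of width less than $\e$.
\end{lemma}

\begin{proof}
(a) Let $B=B_G$, and list its periodic points as $b_2,b_3,\dots$, each appearing infinitely often. We choose components $G_1=G,G_2,\dots$ as in Lemma \ref{lem:basic}(c), with meshes tending to zero, together with points $z_k\in Z\setminus B$ for $k\ge2$. Write $W_k$ for the grid block of $G_k$ and $\iota_k$ for its itinerary.

By Lemma \ref{lem:blocks}(b) we can take $G_k$ so fine that $W_k\subset W_{k-1}$, that $z_{k-1}\notin W_k$ when $k\ge3$, and that the points of the orbit of $b_k$ lie in different links. Let $p$ be the least period of $b_k$. By Theorem \ref{thm:classes}(c), there are basic sets of type $(p,1)$, other than $B$, arbitrarily close to this orbit. Each contains an orbit of least period $p$. So there is $z_k\in W_k\setminus B$ of least period $p$ with $\iota_k(z_k)=\iota_k(b_k)$.

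We have $\bigcap W_k=B$. By Lemma \ref{lem:basic}(d), $\iota_k$ takes finitely many values on the block $W_k\setminus W_{k+1}$. The map $f$ sends this block onto itself, so these values are periodic sequences. By Lemma \ref{lem:basic}(a) they have an equivariant lift $\lambda_k$ to $B$, with $\iota_k\lambda_k=\id$. For $k\ge2$, the point $b_k$ has the same least period as its itinerary, so we may require $\lambda_k\iota_k(z_k)=b_k$.

Put $r\defeq\lambda_k\iota_k$ on $W_k\setminus W_{k+1}$, and $r\defeq\id$ on $B$. On $W_k\setminus W_{k+1}$ the map $r$ keeps each point in its link of $G_k$. Hence $r$ is continuous at the points of $B$, and keeps each point in its link of $G$. Finally $r(z_k)=b_k$ and $|z_k-b_k|\to0$.

(b) By Lemma \ref{lem:blocks}(b) it is enough to treat the grid blocks of a grid of mesh less than $\e$. For a component, use (a). For a cycle of $p$ plateaus, send each point to the position of its plateau in the cycle. This is a cyclic projection, because $f^p$ maps each of these plateaus into itself and so has a fixed point there.
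\end{proof}

Let $f,g$ be good maps with chain recurrent sets $Z,Z'$. A \emph{matching} consists of partitions $Z=\bigsqcup W_i$ and $Z'=\bigsqcup W'_i$ into equally many blocks, projections $W_i\to Y_i$ and $W'_i\to Y'_i$ of the same kind, and mean conjugacies $\hat Y_i\to\hat Y'_i$. Taking disjoint unions, we write it as a triple
$$r:Z\to Y,\qquad r':Z'\to Y',\qquad h:\hat Y\to\hat Y'.$$
A matching $(r_+,r'_+,h_+)$ \emph{refines} $(r,r',h)$ if there are codes $u,u'$ such that
\begin{equation}\label{eq:refine}
r=ur_+,\qquad r'=u'r'_+,\qquad h\hat u=\hat u'h_+ .
\end{equation}
Refinement is transitive and does not increase the width on either side.

\begin{lemma}\label{lem:refine}
For each $\e>0$, every matching has a refinement in which $r_+$ has width less than $\e$.
\end{lemma}

\begin{proof}
We may treat each matched pair separately. Denote it by $r:W\to Y$, $r':W'\to Y'$ and $h:\hat Y\to\hat Y'$.

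\smallskip
\noindent{\bf First step: cutting $W$.} We find a block $W_0\subset W$ on which $r$ restricts to a projection of width less than $\e$. In the basic case, take a small block containing $Y$. In the cyclic case $Y=\Z/p$, take an orbit of period $p$ in $W$, a basic set of type $(p,1)$ very close to it, and a small block containing this basic set. Here $r$ is locally constant and is injective on the orbit, so its fibers in that block are small.

The map $r$ is locally constant on the compact set $W\setminus W_0$. By Lemma \ref{lem:proj}(b), cut this set into blocks $W_1,\dots,W_k$ with projections $r_j:W_j\to Y_j$, whose widths are less than $\e$ and so small that $r$ is constant on their fibers. Let $(d_j,n_j)$ be the type of $Y_j$, and let $\theta_j$ be a phase of $Y_j$. If $Y_j=\Z/d_j$, the type is $(d_j,1)$ and we take $\theta_j=\id$. On $W_j$, the map $r$ factors through $r_j$ by a code with finite image. Lemma \ref{lem:phase} gives
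$$r=v_j\theta_jr_j\quad\text{on }W_j,$$
where $v_j$ is a code from $\Z/d_j$ onto a periodic orbit $O_j\subset Y$. The period of $O_j$ divides $d_j$.

\smallskip
\noindent{\bf Second step: finding partners in $W'$.} The set $h(O_j)$ is a periodic orbit of $Y'$ with the same period as $O_j$. By $(*)$, some periodic orbit of $g$ of this period has a neighborhood $V_j$ such that $V_j\cap Z'\subset W'$ and $r'(V_j\cap Z')=h(O_j)$. In the basic case put $C'=Y'$. In the cyclic case let $C'$ be the class of a fixed point of $g^p$ in $W'$.

By Theorem \ref{thm:classes}(c), choose basic sets $B_j\subset V_j$ of type $(d_j,n_j)$, different from one another and from $C'$. By Lemma \ref{lem:phase}, $r'|_{B_j}$ factors through a phase $\theta'_j$. Two codes from $\Z/d_j$ onto the same periodic orbit differ by a translation. So, after adding a constant to $\theta'_j$, we have $r'=hv_j\theta'_j$ on $B_j$.

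By Lemmas \ref{lem:blocks}(b) and \ref{lem:proj}(a), there are disjoint blocks $W'_j$ with $B_j\subset W'_j\subset V_j\setminus C'$, and basic projections $\rho_j:W'_j\to B_j$. The continuous maps $r'$ and $r'\rho_j$ take finitely many values on $W'_j$ and agree on $B_j$. After shrinking $W'_j$ they are equal, that is,
$$r'=hv_j\theta'_j\rho_j\quad\text{on }W'_j.$$

\noindent{\bf Third step: the new matching.} Pair $W_j$ with $W'_j$, and put $u=v_j\theta_j$ on $Y_j$.

If $r_j$ is cyclic, use $\theta'_j\rho_j:W'_j\to\Z/d_j$. This is a cyclic projection because $B_j$ has type $(d_j,1)$. Take the identity as the conjugacy, and put $u'=hv_j$.

If $r_j$ is basic, use the projection $\rho_j$. Theorem \ref{thm:classes}(b) gives a mean conjugacy $h_j:\hat Y_j\to\hat B_j$ with $\hat\theta'_jh_j=\hat\theta_j$. Put $u'=hv_j\theta'_j$.

The remaining block $W'_0\defeq W'\setminus\bigcup_{j\ge1}W'_j$ contains $C'$, so $r'$ restricts to a projection of it. Pair it with $W_0$, keep the conjugacy $h$, and let $u,u'$ be the identity on $Y,Y'$. Then \eqref{eq:refine} holds for every pair.
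\end{proof}

\begin{theorem}\label{thm:main}
The natural extensions of any two good maps $f,g\in\C$ are mean conjugate.
\end{theorem}

\begin{proof}
The set $\hat Z$ is closed and full in the natural extension of $f$, so by the Tietze extension theorem its inclusion is a mean conjugacy. The same holds for $\hat Z'$. It is therefore enough to compare $\hat Z$ with $\hat Z'$.

Both maps have a fixed point, so the constant maps to $\Z/1$ form a matching. Apply Lemma \ref{lem:refine} repeatedly, exchanging the roles of $f$ and $g$ each time. We obtain matchings $(r_k,r'_k,h_k)$, each refining the previous one, in which both $r_k$ and $r'_k$ have width less than $2^{-k}$. The fibers of $\hat r_k$ and $\hat r'_k$ then have diameter at most $2^{-k}$. Let $s_k,s'_k$ be codes that are right inverses of $r_k,r'_k$, and define the mean codes
$$H_k\defeq\hat s'_kh_k\hat r_k,\qquad H'_k\defeq\hat s_kh_k^{-1}\hat r'_k.$$
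For $m\ge k$, let $u,u'$ be the codes of \eqref{eq:refine} that relate the $m$-th matching to the $k$-th. On a full set,
$$\hat r'_kH_m=\hat u'\hat r'_m\hat s'_mh_m\hat r_m=\hat u'h_m\hat r_m=h_k\hat u\hat r_m=h_k\hat r_k.$$
Hence $D(H_m,H_k)\le2^{-k}$. By Lemma \ref{lem:tech}(c), the $H_m$ converge to a mean code $H$, and $\hat r'_kH=h_k\hat r_k$ for all $k$. In the same way the $H'_m$ converge to a mean code $H'$ with $\hat r_kH'=h_k^{-1}\hat r'_k$. Thus $\hat r_kH'H=\hat r_k$ on a full set for every $k$, which gives $H'H=\id$. By symmetry $HH'=\id$.
\end{proof}

\section{The components of the set of pseudo-physical measures}

The equalities in the next lemma are due to Catsigeras and Troubetzkoy \cite{CT1,CT2} and to Tian \cite{Ti}. We include a short proof that they hold for every good map.

\begin{lemma}\label{lem:O}
If $f$ is good, then $\O_f=\overline{\Per_f}=\overline{\mathcal E_f}=\bigcup_C\M(C)$, where $C$ ranges over the chain classes.
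\end{lemma}

\begin{proof}
Call the union $\mathcal K$. It is closed, because any two points in the support of a limit of measures of $\mathcal K$ are limits of equivalent points. It contains $\mathcal E_f$ and every $p\omega(x)$, hence it contains $\overline{\mathcal E_f}$ and $\O_f$. It remains to prove that $\mathcal K\subset\overline{\Per_f}\subset\O_f$. We use the following consequence of compactness: invariant measures carried by shrinking neighborhoods of a uniquely ergodic compact invariant set converge to its invariant measure.

By (G2), every neighborhood of a periodic orbit contains a cycle of plateaus. This is a compact forward invariant set of positive Lebesgue measure. So $\Per_f\subset\O_f$.

A class that is not basic is uniquely ergodic by Theorem \ref{thm:classes}(a). Each of its neighborhoods contains a grid block, and hence a periodic orbit. So its measure lies in $\overline{\Per_f}$. Finally, periodic measures are dense among the invariant measures of an SFT \cite{DGS}. Truncating the digits in $K$ shows that they are dense in $\M(\Sigma_{d,n})$. By Theorem \ref{thm:classes}(b), they are dense in $\M(B)$ for every basic set $B$.
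\end{proof}

\begin{corollary}\label{cor:main}
For any two good maps $f,g$ there is an affine homeomorphism $\Psi:\M_f\to\M_g$ such that $\Psi(\O_f)=\O_g$ and such that, for every $\mu$, the natural extensions of $(f,\mu)$ and $(g,\Psi\mu)$ are isomorphic. In particular $h_{\Psi\mu}(g)=h_\mu(f)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} and Lemma \ref{lem:tech}(d). An affine homeomorphism preserves the closure of the set of extreme points, which is the set of pseudo-physical measures by Lemma \ref{lem:O}.
\end{proof}

Recall that the \emph{Poulsen simplex} is, up to affine homeomorphism, the only metrizable Choquet simplex with more than one point whose extreme points are dense \cite{LOS}.

\begin{theorem}\label{thm:components}
Let $f$ be good. The connected components of $\O_f$ are the sets $\M(C)$, and the space of components is a Cantor set. The component $\M(C)$ is a Poulsen simplex if $C$ is basic, and a point otherwise. The Poulsen components form a sequence whose diameters tend to zero and whose union is dense in $\O_f$.
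\end{theorem}

\begin{proof}
There are countably many blocks, and they separate the classes by Lemma \ref{lem:blocks}. So $\mu\mapsto(\mu(W))_W$ is a continuous map from $\O_f$ to a countable product of copies of $\{0,1\}$, and its fibers are the convex sets $\M(C)$. These are therefore the components. Each nonempty block contains a periodic orbit, and hence infinitely many classes by Theorem \ref{thm:classes}(c). So the image has no isolated points, and is a Cantor set.

The description of $\M(C)$ follows from the last paragraph of the proof of Lemma \ref{lem:O}. By Theorem \ref{thm:classes}(c), every periodic measure is a limit of measures on basic sets, which gives the density. Finally, let $\eta>0$. By \eqref{eq:thin}, all but finitely many classes $C$ have a partition into sets of diameter at most $\eta$ on which all measures of $\M(C)$ agree. Hence only finitely many components exceed any given positive diameter.
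\end{proof}

\section{Pseudo-physical measures with prescribed dynamics}

Let $R$ be an automorphism of a standard probability space $\Omega$, not necessarily ergodic. We say that $\mu\in\M_f$ \emph{realizes} $R$ if the natural extension of $(f,\mu)$ is isomorphic to $R$. By Lemma \ref{lem:O}, all the measures in the next theorem are pseudo-physical.

\begin{theorem}\label{thm:universal}
Let $f$ be good, and let $B$ be a basic set of type $(d,n)$.

{\rm(a)} If $(d,n)=(1,1)$, then every $R$ is realized in $\M(B)$. Basic sets of this type exist in every neighborhood of every fixed point.

{\rm(b)} An aperiodic $R$ is realized in $\M(B)$ if and only if it has $\Z/d$ as a factor. In that case the measures that realize it are dense in $\M(B)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:classes}(b) we may work in $\Sigma_{d,n}$. Fix a Borel injection $e:\Omega\to K$.

(a) The map $\omega\mapsto(e(R^k\omega))_{k\in\Z}$ is an equivariant injection into $\Sigma_{1,1}$. The second statement is Theorem \ref{thm:classes}(c).

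(b) The phase shows that the condition is necessary. Suppose that it holds. It is enough to approximate the measure on the orbit of a periodic point $(x,y)\in X_{\Gamma_{d,n}}\times K^\Z$. By Alpern's multiple Rokhlin tower theorem \cite{EP}, an aperiodic automorphism has, for each $N$, a set that almost every orbit meets and whose return times are $N$ and $N+1$. Apply this to $R^d$ on one fiber of the factor map. We obtain a set $E$, met by almost every orbit of $R$, with return times $dN$ and $d(N+1)$.

There is a constant $c$ with the following property. For large $N$ and each of these two lengths $L$, some closed walk of length $L$ at $x_0$ begins with $x_0\dots x_{L-c}$. Writing these walks between successive visits to $E$ defines an equivariant map $\xi:\Omega\to X_{\Gamma_{d,n}}$. Let $t(\omega)\ge0$ be the time since the last visit to $E$. Let $\eta(\omega)\in K$ consist of the first $N$ digits of $y_{t(\omega)}$ followed by $e(\omega)$. The map
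$$\omega\mapsto\big(\xi(\omega),(\eta(R^k\omega))_{k\in\Z}\big)$$
is equivariant and injective, so its image measure is isomorphic to $R$. Fix $m$. Outside a set of measure $O((m+c)/N)$, the image of $\omega$ agrees with $T^{t(\omega)}(x,y)$ at the places $-m,\dots,m$, up to the first $N$ digits in $K$. Moreover $t$ becomes equidistributed modulo the period of $(x,y)$ as $N\to\infty$. So the image measures converge to the periodic measure.
\end{proof}

\begin{corollary}\label{cor:entropy}
Let $f$ be good.

{\rm(a)} For every $h\in[0,\infty]$, the ergodic measures of entropy $h$ are dense in $\O_f$, and also in each of its Poulsen components.

{\rm(b)} An aperiodic automorphism is realized by a dense subset of $\O_f$ if and only if it has $\Z/d$ as a factor for every $d$.
\end{corollary}

\begin{proof}
(a) On a basic set of type $(d,n)$, apply Theorem \ref{thm:universal}(b) to the product of $\Z/d$ with a Bernoulli shift of entropy $h$, or with an irrational rotation if $h=0$. This product is ergodic and aperiodic. The union of the Poulsen components is dense by Theorem \ref{thm:components}.

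(b) Sufficiency follows from the same two theorems. For necessity, (G2) at a fixed point gives a component $G$ of type $(d,1)$. Its phase defines a code $W_G\to\Z/d$. So every measure in the nonempty open subset $\{\mu:\mu(W_G)=1\}$ of $\O_f$ has $\Z/d$ as a factor.
\end{proof}

\end{document}
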